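\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Om}{\Omega}
\newcommand{\Qg}{Q_{\rm gain}}
\newcommand{\kk}{\mathbf k}
\newcommand{\dd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fH}{\mathfrak H}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp H\"older regularity of a Boltzmann solution between two cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

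\begin{abstract}
We study the hard-sphere Boltzmann equation between concentric cylinders with specular reflection. An and Lee proved a short-time $C^{\frac14-}$ estimate with degenerate weights. We prove that the solution is $C^{\frac12}_{x,v}$ up to the boundary, with no degenerate weight, for as long as it has a Gaussian upper bound. The datum need only be Lipschitz in $x$ and $C^{\frac32}$ in $v$. Both $\frac12$ and $\frac32$ are optimal, and we find the sharp estimate for rougher H\"older data. Concentricity cannot be dropped: for almost every displacement of the inner cylinder, there are smooth data whose solutions are not locally H\"older continuous of any fixed order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and Main results}
The density $F(t,x,v)\ge0$ of a dilute gas of hard spheres obeys the Boltzmann equation
\[
\partial_tF+v\cdot\nabla_xF=\Qg(F,F)-\nu(F)F,\qquad F|_{t=0}=F_0.
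\]
With $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$, the collision terms are
\begin{gather*}
\Qg(G_1,G_2)(v)=\int_{\R^3}\int_{\Sp}|(v-u)\cdot\omega|\,G_1(v')G_2(u')\,d\omega\,du,\\
\nu(G)(v)=2\pi\int_{\R^3}|v-u|\,G(u)\,du .
\end{gather*}

The theory of bounded solutions near equilibrium in domains with boundary was developed by Guo \cite{Guo}. For specular reflection it was extended by Kim and Lee \cite{KL1,KL2}. The regularity of such solutions depends on the shape of the wall. In strictly convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT} obtained weighted $C^1$ bounds away from the grazing set. In non-convex domains, discontinuities propagate under several other boundary conditions \cite{Kim}. Outside a convex obstacle with specular reflection, Kim and Lee \cite{KL3} proved $C^{\frac12-}$ regularity. An and Lee \cite{AL2} then reached the exponent $\frac12$ there, for short times and with a weight that degenerates for slow particles near the wall.

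Between two cylinders, a particle can glide along the convex wall or graze the concave wall many times. The best result we know in this setting is that of An and Lee \cite{AL1}: a short-time weighted $C^\beta$ estimate with $\beta<\frac14$ in the concentric case. We determine the exact regularity in that case, and show what happens when the axes differ.

\begin{definition}[domains]
Write $x_\perp=(x_1,x_2)$. For $0<r<R$ and $0\le\mu<R-r$, set
\[
\Om_\mu=\{x\in\R^3:\ |x_\perp|<R,\ |x_\perp-(0,-\mu)|>r\},\qquad \Om=\Om_0 .
\]
A function $G$ is \emph{specular} if $G(x,v)=G(x,v-2(\mathbf n\cdot v)\mathbf n)$ at every boundary point $x$, where $\mathbf n$ is the unit normal at $x$.
\end{definition}

Let $Z_s(z)=(X_s,V_s)$ be the point reached from $z=(x,v)$ by following the billiard flow \emph{backward} for time $s$. Put $N=\Qg(F,F)$ and $\nu=\nu(F)$. A \emph{mild solution} with specular datum $F_0$ is a Borel function satisfying
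\begin{equation}\label{mild}
\begin{gathered}
F(t,z)=E_t\,F_0(Z_t)+\int_0^tE_s\,N(t-s,Z_s)\,ds,\\
E_s=\exp\Big(-\int_0^s\nu(t-s',Z_{s'})\,ds'\Big).
\end{gathered}
\end{equation}
We require this at every point of the closed phase space except those tangent to the outer wall. For each $x$ the excluded velocities form a null set, so they do not affect $N$ or $\nu$. Both $N$ and $\nu$ are specular.

The weight used in \cite{AL1} is
\[
h(x,v)=R^{-1}\sqrt{R^2-|x_\perp|^2+(x_\perp\cdot\hat v_\perp)^2},
\]
where $\hat y=y/|y|$ and $\hat 0=0$. It is small near rays that glide along the outer wall. We write $C^\sigma$ for $C^{0,\sigma}$ if $\sigma\le1$, and for $C^{1,\sigma-1}$ if $1<\sigma<2$. With $\mathbb B(v)$ the ball of radius $2$ about $v$, set
\[
\|G\|_{\sigma,a}=\sup_{x,v}\ e^{a|v|^2}\|G(x,\cdot)\|_{C^\sigma(\mathbb B(v))}.
\]

\begin{theorem}\label{main}
Let $0<\sigma\le\frac32$, $\gamma=\min\{\sigma,1\}$ and $a,M,T>0$. Let $F$ be a mild solution in $\Om$ on $[0,T]$ with $0\le F\le Me^{-a|v|^2}$. Suppose its datum is specular and satisfies, on $\overline\Om\times\R^3$,
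\begin{equation}\label{data}
\|F_0\|_{\sigma,a}\le M,\qquad |F_0(x,v)-F_0(\bar x,v)|\le Me^{-a|v|^2}|x-\bar x|^\gamma .
\end{equation}
Then for every $0<b<a$ there is $C=C(r,R,\sigma,a,b,M,T)$ such that
\begin{align}
|F(t,x,v)-F(t,\bar x,v)|&\le Ce^{-b|v|^2}\frac{|x-\bar x|^{\gamma/2}}{\big(h(x,v)+|x-\bar x|^{1/3}\big)^{3\gamma/2-\sigma}},\label{estx}\\
|F(t,x,v)-F(t,x,\bar v)|&\le Ce^{-b|v|^2}|v-\bar v|^{\gamma/2}\label{estv}
\end{align}
for all $t\le T$, $x,\bar x\in\Om$ and $v,\bar v\in\R^3$ with $|x-\bar x|\le1$ and $|v-\bar v|\le1$. In particular, if $\sigma=\frac32$, then
\[
\sup_{0\le t\le T}\big\|e^{b|v|^2}F(t)\big\|_{C^{0,\frac12}(\Om\times\R^3)}<\infty .
\]
\end{theorem}

\begin{remark}
Neither $M$ nor $T$ has to be small. For every $\sigma$, the solution lies in $C_x^{\sigma/3}\cap C_v^{\gamma/2}$ with no degenerate weight. For Lipschitz data it lies in $C^{1/3}_x\cap C_v^{1/2}$, and it is $C_x^{1/2}$ with the weight $h^{1/2}$.

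The theorem of \cite{AL1} concerns $f=e^{|v|^2/4}F$ and $\sigma=2\beta<\frac12$. It needs the weight $h^\sigma$ in $x$ and the weight $h^{\sigma/2}(|v_\perp|/\jp{v_\perp})^\sigma$ in $v$. Its hypotheses imply ours for every $a<\frac14$. In that range Theorem \ref{main} halves the power of $h$ in $x$ and removes the weight in $v$. The growth factor $e^{\varpi\jp v^2t}$ of \cite{AL1}, with $\varpi$ large, becomes $e^{\epsilon|v|^2}$ with $\epsilon>0$ arbitrary. We do not track the dependence of the constant on $\epsilon$.
\end{remark}

The next theorem shows that the estimates are attained by the nonlinear equation.

\begin{theorem}\label{sharp}
Let $0<\sigma\le\frac32$ and $T>0$. Each of the following holds for some solution satisfying the hypotheses of Theorem \ref{main} with $a=1$.
\begin{enumerate}
\item There are $(x,v)\in\Om\times\R^3$ and sequences $x_k\to x$, $v_k\to v$, with $x_k\ne x$ and $v_k\neq v$, such that
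\begin{align*}
|F(T,x_k,v)-F(T,x,v)|&\gtrsim|x_k-x|^{\gamma/2},\\
|F(T,x,v_k)-F(T,x,v)|&\gtrsim|v_k-v|^{\gamma/2}.
\end{align*}
For $\sigma\ge1$ the datum is a smooth local Maxwellian whose density is constant near each wall.
\item There are $v\in\R^3$ and $x_k\in\Om$ with $|x_{k+1}-x_k|\sim k^{-3}$, $h(x_k,v)\sim k^{-1}$ and
\[
|F(T,x_{k+1},v)-F(T,x_k,v)|\gtrsim k^{-\sigma}.
\]
\end{enumerate}
\end{theorem}

Thus smoother data cannot improve the exponent $\frac12$, and the power of $h$ in \eqref{estx} cannot be lowered. Unweighted $C^{1/2}$ regularity fails for every $\sigma<\frac32$.

One might expect a similar theorem whenever the wall consists of uniformly convex and uniformly concave components. This is false, even arbitrarily close to the concentric case.

\begin{theorem}\label{ecc}
There is an open set $\mathcal O\subset(0,R-r)$ of full measure with the following property. Let $\mu\in\mathcal O$ and $T>0$. There are a point $x_0\in\Om_\mu$ and a smooth positive function $\chi(x_\perp)$, equal to $1$ near the walls, such that the following holds for almost every sufficiently small $\varepsilon>0$. The datum $\varepsilon\chi(x_\perp)e^{-2|v|^2}$ has a continuous mild solution $0\le F\lesssim\varepsilon e^{-|v|^2}$ in $\Om_\mu$ on $[0,T]$, and for every $\beta>0$ there is $v\in\R^3$ with
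\[
\limsup_{x\to x_0}\frac{|F(T,x,v)-F(T,x_0,v)|}{|x-x_0|^\beta}=\infty .
\]
\end{theorem}

\begin{remark}
The failure occurs at an interior point and a finite velocity. It therefore cannot be repaired by a Gaussian weight or by a weight that vanishes at the wall. We do not decide what happens for the remaining null set of $\mu$. Nor do we decide whether a H\"older estimate holds in $\Om_\mu$ with an exponent depending on $|v|T$.
\end{remark}

\subsection{Preliminaries}
We write $\jp v=(1+|v|^2)^{1/2}$ and $\Delta_\zeta G=G(\cdot+\zeta)-G$. Implicit constants may depend on the parameters in Theorem \ref{main}. The symbol $\lesssim_*$ allows, in addition, a fixed power of $\jp v$.

Splitting $u-v$ along $\omega$ and $\omega^\perp$ gives Carleman's representation in two forms:
\begin{equation}\label{carleman}
\Qg(D,G)(v)=2\int_{\Sp}D_v\,\mathcal FG_v\,d\omega=\int_{\R^3}\cK_G(v,u)D(u)\,du .
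\end{equation}
Here $G_v(\omega)=\int_0^\infty G(v+\tau\omega)\tau\,d\tau$. The Funk transform $\mathcal F\varphi(\omega)$ is the integral of $\varphi$ over the great circle orthogonal to $\omega$, and
\[
\cK_G(v,u)=\frac2{|u-v|}\int_{y\perp(u-v)}G(v+y)\,dy .
\]
The operator $\mathcal F$ multiplies spherical harmonics of degree $l$ by $2\pi P_l(0)=O((1+l)^{-1/2})$, where $P_l$ is the Legendre polynomial \cite[\S3.4]{Gr}. Hence it is self-adjoint and maps $L^2(\Sp)$ to $H^{1/2}(\Sp)$. In particular $\Qg$ is symmetric. It also commutes with translations and orthogonal maps.

\begin{definition}[averaged norm]
For $\kappa>0$, set $\kk(u)=|u|^{-3/2}e^{-\kappa|u|^2}$ and
\[
[D]_b=\sup_{w\in\R^3}\int_{\R^3}\kk(w-u)\,e^{b|u|^2}|D(u)|\,du .
\]
\end{definition}
We always take $\kappa$ small in terms of the Gaussian exponents in use. Our bounds for $[\,\cdot\,]_b$ hold for every sufficiently small $\kappa$.

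\begin{lemma}\label{kernel}
Let $0<b<a$, $4\kappa\le\min\{b,a-b\}$ and $|G|,|\tilde G|\le e^{-a|v|^2}$. Then
\begin{gather*}
|\Qg(\tilde G,G)|\lesssim\jp ve^{-a|v|^2},\qquad |\Qg(D,G)|\lesssim e^{-b|v|^2}[D]_b,\\
|\nu(D)|\lesssim\jp v[D]_b .
\end{gather*}
In cylindrical coordinates $u=(c\cos\alpha,c\sin\alpha,u_3)$, every $\chi\ge0$ satisfies
\begin{equation}\label{angular}
\sup_w\int\kk(w-u)\,\frac{1+c^{-1/2}}{\jp u}\,\chi(\alpha)\,du\lesssim\int_0^{2\pi}\chi\,d\alpha .
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from conservation of energy. With $\omega=\widehat{u-v}$, we have $|\cK_G|\lesssim|u-v|^{-1}e^{-a(v\cdot\omega)^2}$. Since $|u|^2-|v|^2=(u\cdot\omega)^2-(v\cdot\omega)^2$ and $|u-v|=u\cdot\omega-v\cdot\omega$,
\begin{equation}\label{gauss}
e^{-a(v\cdot\omega)^2}\le e^{b|u|^2-b|v|^2-2\kappa|u-v|^2}.
\end{equation}
This gives the second bound. The third follows from $\jp u\lesssim\kk(u)e^{b|u|^2}$. For \eqref{angular}, write $du=c\,dc\,du_3\,d\alpha$ and note that the integrals of $\kk$ over planes are uniformly bounded.
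\end{proof}

We also use the characterization of H\"older spaces by second differences \cite[Ch.~V, \S4]{St}. Let $0<s<2$, and let $G$ be bounded and continuous with $|\Delta_\zeta^2G|\lesssim|\zeta|^s$. Then $G\in C^{s'}$ for every $s'<s$, and $G\in C^s$ if $s\ne1$. The corresponding estimates hold locally, on passing to a smaller ball.

\subsection{Scheme of Proof and Organization of the Paper}
We close an estimate for a velocity average of differences of $F$, and then deduce pointwise bounds. This strategy comes from \cite{KL3,AL1}. Integrating a boundary singularity in time along characteristics is an idea of \cite{GKTT}, and it is used at the endpoint exponent in \cite{AL2}.

The restriction $\beta<\frac14$ in \cite{AL1} comes from integrating $h^{-4\beta}$ in velocity. We avoid it in two ways. First, we measure spatial differences in a metric that stretches the radial direction near the walls. The singularity left after averaging in velocity is then exactly the density of this metric. Second, for a specular function of class $C^\sigma$ in $v$, with $\sigma>1$, the normal velocity derivative is small near gliding rays. This gains a factor $h^{\sigma-1}$.

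To use the second fact we need $N\in C^{3/2}_v$, although $F$ is only $C_v^{1/2}$. We obtain this from two pointwise smoothing estimates for $\Qg$. The link between smoothing of the gain term and Radon transforms goes back to Lions \cite{Li} and Wennberg \cite{We}.

Sections 2 and 3 contain the trajectory estimates, and Section 4 the smoothing estimates. Section 5 closes the averaged estimates, and Section 6 proves Theorem \ref{main}. Theorems \ref{sharp} and \ref{ecc} are proved in Sections 7 and 8.

\section{Trajectory analysis}
Identify the horizontal plane with $\mathbb C$ and write
\[
x_\perp=\rho e^{i\theta},\qquad v_\perp=ce^{i(\theta+\alpha)},\qquad w=(c\cos\alpha,c\sin\alpha,v_3).
\]
Thus $w$ is the velocity in the cylindrical frame, and we write $G[x,w]=G(x,v)$. The collision operator has the same form in $w$ as in $v$. A specular function is even in $w_1$ when $x\in\partial\Om$. Set
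\begin{gather*}
q=\rho\cos\alpha,\qquad p=\rho\sin\alpha,\qquad \phi=\theta+\alpha,\\
A=\sqrt{R^2-p^2},\qquad B=\sqrt{(r^2-p^2)_+},\qquad \ell=A-B.
\end{gather*}
We work in $\mathcal P=\{(x,v)\in\overline\Om\times\R^3:c>0,\ h>0\}$. There
\begin{equation}\label{hfacts}
A=Rh,\qquad \ell\sim h,\qquad |\cos\alpha|\le h\le1,\qquad R-\rho\le Rh^2,
\end{equation}
and $h\sim1$ when $|p|\le r$.

A subscript $s$ denotes the value at $Z_s$, and $\lambda=cs$. The quantities $c$, $p$ and $v_3$ are conserved. Between reflections, $q_s$ decreases with speed $c$. A reflection replaces $\alpha$ by $\pi-\alpha$. It therefore sends $q_s$ from $-A$ to $A$ at the outer wall, and from $B$ to $-B$ at the inner wall. After $n$ outer and $j$ inner reflections,
\begin{equation}\label{flow}
\begin{gathered}
q_s=q-\lambda+2nA-2jB,\qquad (X_s)_\perp=e^{i\phi_s}(q_s-ip),\\
\phi_s=\phi-2n\arccos\frac pR+2j\arccos\frac pr .
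\end{gathered}
\end{equation}
Terms containing $j$ are absent when $|p|\ge r$. Consecutive reflections are separated by a horizontal length of at least $\ell$. Hence $n\lesssim1+\lambda/h$ and $j\lesssim1+\lambda$.

With $\xi=q-B\operatorname{sgn}q$, we also have
\begin{equation}\label{tent}
\begin{gathered}
|q_s|=B+\dist(\xi-\lambda,2\ell\mathbb Z),\qquad \rho_s^2=p^2+q_s^2,\\
\theta_s=\theta-cp\int_0^s\rho_{s'}^{-2}\,ds' .
\end{gathered}
\end{equation}
So $X_s$, $|w_{s,1}|=c|q_s|/\rho_s$ and $w_{s,2}=\rho w_2/\rho_s$ are continuous on $\mathcal P$. The sign of $w_{s,1}$ is locally constant unless $w_{s,1}=0$ or $X_s\in\partial\Om$.

\begin{definition}
A \emph{radial path} is a curve in $\mathcal P$, parametrized by $\rho$, on which $\theta$, $x_3$ and $w$ are fixed. On a \emph{velocity path} in $\mathcal P$, the point $x$ is fixed and $w$ runs at unit speed over a segment, or over a horizontal arc centered on the vertical axis. A prime denotes the derivative along the path. We put
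\[
g=|p'|/B\quad\text{if }|p|<r,\qquad g=0\quad\text{otherwise}.
\]
\end{definition}
On a piece where $p$ is monotone, $\int g\lesssim(\osc p)^{1/2}$. The next lemma is the analogue, for the annulus, of the derivative bounds of Ko and Lee \cite{KoL} for the disk.

\begin{lemma}\label{deriv}
For fixed $s$, the functions $X_s$, $|w_{s,1}|$ and $w_{s,2}$ are absolutely continuous on these paths. Almost everywhere on a radial path,
\begin{gather*}
|X_s'|\lesssim1+\lambda(h^{-1}+g),\qquad |w_{s,2}'|\lesssim c(1+|X_s'|),\\
\big||w_{s,1}|'\big|\lesssim c(1+\lambda)(h^{-2}+g).
\end{gather*}
Almost everywhere on a velocity path,
\begin{gather*}
|X_s'|\lesssim s(1+cg),\qquad |w_{s,2}'|\lesssim(1+\lambda)(1+cg),\\
\big||w_{s,1}|'\big|\lesssim(1+\lambda)(h^{-1}+cg).
\end{gather*}
\end{lemma}
\begin{proof}
Unless $p$ is constant, cut the path at the finitely many points where $|p|=r$. Inside each piece, our functions are locally continuous selections from finitely many smooth functions, labelled by $n$, $j$ and a sign. They are therefore locally Lipschitz, and almost everywhere we may differentiate \eqref{flow} with $n$ and $j$ fixed. The resulting bounds are integrable, which gives absolute continuity on the whole path.

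Let $J=2n/A-2j/B$. Then $\phi_s'=\alpha'+Jp'$ and $q_s'=q'-\lambda'-Jpp'$, so
\begin{gather*}
e^{-i\phi_s}(X_s)_\perp'=\rho'\cos\alpha-\lambda'+i\big((q_sJ-1)\rho'\sin\alpha+Y\alpha'\big),\\
Y=q_s-q+qq_sJ .
\end{gather*}

On a radial path, $\alpha'=\lambda'=0$ and $p'=\sin\alpha$. If $j\ge1$, then $|q_s|\le B+\min\{\lambda,R\}$. Hence
\[
|q_sJp'|\le2n+2j|q_s|g\lesssim1+\lambda(h^{-1}+g).
\]

On a velocity path, $\rho'=0$, $|\lambda'|\le s$, $c|\alpha'|\le1$ and $p'=q\alpha'$. We claim that
\[
|Y|\lesssim\lambda\big(1+\mathbf 1_{|p|<r}|q|/B\big).
\]
Without reflections, $Y=-\lambda$. Suppose there is one reflection, preceded and followed by horizontal lengths $l_1$ and $l_2$. At the outer wall, $Y=\lambda-2l_1l_2/A$ and $l_1\le2A$. At the inner wall, $Y=\lambda+2l_1l_2/B$ and $l_1\le|q|$. With two or more reflections, $\lambda\gtrsim A$ and $nA+j\lesssim\lambda$, while $|Y|\le2A+2nA+2jR|q|/B$. The claim follows in every case. Since the vertical component of $X_s'$ is $-sw_3'$, both bounds for $X_s'$ are proved.

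For the remaining bounds, use $w_{s,2}=\rho w_2/\rho_s$ and $w_{s,1}+iw_{s,2}=ce^{i(\phi_s-\theta_s)}$, together with
\[
|\rho_s'|+|\theta_s'|\lesssim|X_s'|,\qquad |Jp'|\lesssim(1+\lambda)(|p'|h^{-2}+g).
\]
Here $|p'|\le1$ on a radial path and $c|p'|\le A$ on a velocity path.
\end{proof}

\begin{definition}[radial metric]
Let $m=\max\{\sigma,1\}$, so that $\sigma=m\gamma$. Set
\begin{gather*}
W(\rho)=(R^2-\rho^2)^{\frac m2-1}+(\rho^2-r^2)^{-\frac14},\qquad \psi(\rho)=\int_r^\rho W,\\
\dd(x,\bar x)=|x-\bar x|+|\psi(\rho)-\psi(\bar\rho)| .
\end{gather*}
\end{definition}
Since $1\le m\le\frac32$, we have $\psi\in C^{m/2}([r,R])$.

\begin{lemma}\label{avg}
On $\mathcal P$, for every $S>0$,
\begin{equation}\label{timeavg}
\frac1S\int_0^SW(\rho_s)\,ds\lesssim\min\Big\{W(\rho),\ h^{m-2}\big(1+(cS)^{-1/2}\big)\Big\}.
\end{equation}
For fixed $\rho\in(r,R)$,
\begin{equation}\label{angavg}
\int_0^{2\pi}\Big(h^{m-3}+\frac{\mathbf 1_{|p|<r}}B\Big)d\alpha\lesssim W(\rho),\qquad
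\int_0^{2\pi}\mathbf 1_{|p|<r}\frac{|q|}B\,d\alpha=2\pi .
\end{equation}
\end{lemma}
\begin{proof}
Each term of $W(\rho_s)$ has the form $\varphi(y_s)$, with
\begin{align*}
y_s&=A-|q_s|,&\varphi(y)&=\big(y(2A-y)\big)^{\frac m2-1},\\
\text{or}\quad y_s&=|q_s|-B,&\varphi(y)&=\big(y(y+2B)+(p^2-r^2)_+\big)^{-\frac14}.
\end{align*}
In both cases $\varphi$ is nonincreasing and $y^{1/2}\varphi$ is nondecreasing on $(0,\ell]$. Hence
\[
\varphi(y)\le\varphi(y_*)\big(1+(y_*/y)^{1/2}\big)\qquad(0<y,y_*\le\ell).
\]
By \eqref{tent}, $y_s$ is the distance to $2\ell\mathbb Z$ from a point moving at speed $c$. The mean of $y_s^{-1/2}$ over $[0,S]$ is therefore $\lesssim\min\{cS,\ell\}^{-1/2}$. It is also $\lesssim y_0^{-1/2}$, as one sees by separating the cases $cS\le y_0/2$ and $cS>y_0/2$. Take $y_*=y_0$ and then $y_*=\ell$. Since $\varphi(\ell)\lesssim h^{m-2}$, we get \eqref{timeavg}.

Next, $h^2\sim R-\rho+\cos^2\alpha$ and $3-m>1$. So $\int h^{m-3}d\alpha\lesssim(R-\rho)^{\frac m2-1}$. For the other integrals use $dp=q\,d\alpha$ and $\int_{-r}^rB^{-1}dp=\pi$. When $|p|<r$,
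\[
|q|=(\rho^2-r^2+B^2)^{1/2}\ge(\rho^2-r^2)^{1/4}B^{1/2},
\]
and $B^{-3/2}$ is integrable in $p$. This proves \eqref{angavg}.
\end{proof}

\section{Difference estimates along characteristics}
From now on, a \emph{path} is a continuous curve in $\mathcal P$ on which $|w|$ varies by at most $1$. For a path with endpoints $z$ and $\bar z$, set
\[
w_*=\min|w|,\qquad c_*=1+\max c,\qquad H=\max h,
\]
and $\delta_sG=G(Z_s(z))-G(Z_s(\bar z))$. With oscillations taken along the path, define
\begin{gather*}
\cE_s=\osc X_s+c_*^{-1}\big(H^{m-1}\osc|w_{s,1}|+\osc w_{s,2}+\osc w_3\big),\\
\cD_s=\cE_s+\osc\psi(\rho_s),\qquad \cL=\sup_{s\le T}\cE_s+\int_0^T\cD_s\,ds .
\end{gather*}

\subsection{Differences of specular functions}
\begin{lemma}\label{compare}
Let $G$ be specular and let $\eta\ge0$. Suppose that, for $x,\bar x\in\overline\Om$ and $w_*\le|u|\le w_*+2$,
\[
|G[x,u]-G[\bar x,u]|\le K\big(\dd(x,\bar x)^\gamma+\eta\big),\qquad \|G[x,\cdot]\|_{C^\sigma(\mathbb B(u))}\le L .
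\]
Then
\[
|\delta_sG|\lesssim(K+c_*^2L)\,\cD_s^\gamma+K\eta .
\]
If the hypothesis holds with $|x-\bar x|$ in place of $\dd(x,\bar x)$, the conclusion holds with $\cE_s$ in place of $\cD_s$.
\end{lemma}
\begin{proof}
If $w_{s,1}$ has opposite signs at the endpoints, then at some intermediate point $w_{s,1}=0$ or $X_s\in\partial\Om$. At that point $G$ does not depend on the sign of $w_{s,1}$. After inserting at most one such point, it suffices to estimate $G[y,u]-G[\bar y,\bar u]$ with $u_1\bar u_1\ge0$. Here both arguments lie on the image of the path under $Z_s$, up to the signs of $u_1$ and $\bar u_1$. In particular $|u_1-\bar u_1|\le\osc|w_{s,1}|$.

Replacing $y$ by $\bar y$ costs $K(\cD_s^\gamma+\eta)$. The remaining difference is $\lesssim L|u-\bar u|^\gamma$, which is enough if $m=1$.

Let $m>1$, so that $\gamma=1$ and $\sigma=m$. Put $\tau_*=c_*H$. By \eqref{hfacts}, $|u_1|,|\bar u_1|\le\tau_*$. The bound $L|u-\bar u|$ is still enough if $\tau_*\ge1$, since then $1\le c_*H^{m-1}$. It is also enough if $\tau_*<1\le|(u_2,u_3)-(\bar u_2,\bar u_3)|$.

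In the remaining case, replace $(u_2,u_3)$ by $(\bar u_2,\bar u_3)$ at cost $\lesssim c_*L\cE_s$. Then consider
\[
\varphi(\tau)=G[\bar y,(\tau,\bar u_2,\bar u_3)],\qquad |\tau|\le\tau_*<1 .
\]
By \eqref{hfacts}, the radial projection of $\bar y$ onto the outer wall is at $\dd$-distance $\lesssim H^m$ from $\bar y$. There $G$ is even in the first velocity component. The velocities $(\pm\tau_*,\bar u_2,\bar u_3)$ lie in the range of the hypothesis, so
\[
|\varphi(\tau_*)-\varphi(-\tau_*)|\lesssim K(H^m+\eta).
\]
The mean value theorem and the $C^m$ bound now give
\[
\sup|\varphi'|\lesssim K(H^m+\eta)/\tau_*+L\tau_*^{m-1}.
\]
Multiply by $|u_1-\bar u_1|\le\tau_*$ to obtain the claim. The same argument proves the last assertion.
\end{proof}

\subsection{Differences in position}
Join $[x,w]$ to $[\bar x,w]$ by a radial path over the interval $I$ between $\rho$ and $\bar\rho$, followed by the shortest rotation and a vertical translation. We call this the \emph{spatial path}. It lies in $\mathcal P$ if $w_1\ne0$, or if $c>0$ and $x,\bar x\in\Om$. Set
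\[
\cI=|x-\bar x|+\int_I\big(W+h^{m-3}+g\big)\,d\rho .
\]
This depends on $w$ only through $\alpha$, and \eqref{angavg} gives
\begin{equation}\label{Iavg}
\int_0^{2\pi}\cI\,d\alpha\lesssim\dd(x,\bar x).
\end{equation}

\begin{lemma}\label{space}
On the spatial path, for all $s,S>0$,
\begin{equation}\label{EI}
\cE_s\lesssim(1+cs)\,\cI,\qquad \int_0^S\cD_s\,ds\lesssim S(1+cS)\,\cI .
\end{equation}
If $\delta=|x-\bar x|$ is smaller than a constant depending on $r$ and $R$, then
\begin{equation}\label{Lx}
\cL\lesssim_*\delta^{1/2}(H+\delta^{1/3})^{m-3/2}.
\end{equation}
\end{lemma}
\begin{proof}
Rotations and vertical translations commute with the flow. They contribute $O(\delta)$ to $\osc X_s$ and nothing to the other oscillations. So consider the radial part, on which $|(h^2)'|\le2/R$.

Lemma \ref{deriv} bounds the terms of $\cE_s$ involving $X_s$ and $w_{s,2}$. It also bounds the term involving $w_{s,1}$ if $\min h\ge H/2$. Otherwise $|I|\gtrsim H^2$, and
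\[
c_*^{-1}H^{m-1}\osc|w_{s,1}|\le H^m\lesssim\int_Ih^{m-3}d\rho .
\]
Next, $\osc\psi(\rho_s)\le\int_IW(\rho_s)|X_s'|\,d\rho$, and $|X_s'|\lesssim1+cS(h^{-1}+g)$ for $s\le S$. Integrate in $s$. Use the first bound in \eqref{timeavg} for the term $1$, and the second for the other terms. Since $h\sim1$ where $g\ne0$, this proves \eqref{EI}.

For \eqref{Lx}, note that $\int_I(W+g)\lesssim\delta^{1/2}$. If $H\ge\delta^{1/3}$, then $h\ge H/2$ on the path, and
\[
\cI\lesssim\delta^{1/2}+\delta H^{m-3}\lesssim\delta^{1/2}H^{m-3/2}.
\]
If $H<\delta^{1/3}$, then $g=0$. By \eqref{hfacts} and Lemma \ref{deriv},
\begin{gather*}
\osc\psi(\rho_s)+H^{m-1}\osc|w_{s,1}|\lesssim_*H^m,\\
\osc X_s+\osc w_{s,2}\lesssim_*\delta+\int_I(R-\rho)^{-1/2}d\rho\lesssim\delta^{1/2}.
\end{gather*}
Thus $\cL\lesssim_*\delta^{m/3}$, as required.
\end{proof}

\subsection{Differences in velocity}
\begin{lemma}\label{velocity}
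On a velocity path with parameter $\tau$ and with $H\lesssim\min h$,
\begin{equation}\label{Lv}
\cL\lesssim_*\int(1+c^{-1/2})(h^{m-2}+cg)\,d\tau .
\end{equation}
If $x\in\Om$, $c,\bar c>0$ and $\delta=|w-\bar w|\le1$, then $[x,w]$ and $[x,\bar w]$ can be joined by a bounded number of velocity paths, each satisfying $\cL\lesssim_*\delta^{1/2}$.
\end{lemma}
\begin{proof}
Estimate \eqref{Lv} follows from Lemma \ref{deriv} and the second bound in \eqref{timeavg}.

Assume $c\le\bar c$. First move along the shorter arc of radius $c$ to the angle $\bar\alpha$, then along a segment with $\alpha$ fixed. Both curves have length $\lesssim\delta$. Cut the arc into boundedly many pieces on which $p$ is monotone and either $|p|\le r$ or $|p|\ge r$.

On the segment, and on the pieces with $|p|\ge r$, we have $g=0$. Hence $\osc X_s+\osc w_{s,2}\lesssim_*\delta$. Since $\psi\in C^{1/2}$ and $w_{s,1}^2=c^2-w_{s,2}^2$, it follows that $\cL\lesssim_*\delta^{1/2}$.

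On a piece with $|p|\le r$ we have $h\sim1$. If its angle is $\vartheta$, then $c\vartheta\lesssim\delta$, and \eqref{Lv} gives
\[
\cL\lesssim_*(1+c^{-1/2})\,c\,\vartheta^{1/2}\lesssim_*\delta^{1/2}.\qedhere
\]
\end{proof}

\section{Velocity regularity of the gain term}
In this section $|\zeta|\le1$. Given $G$, put $D=\Delta_\zeta G$ and $\Sigma=G+G(\cdot+\zeta)$. By symmetry and translation invariance,
\begin{equation}\label{polar}
\Delta_\zeta\Qg(G,G)=\Qg(D,\Sigma).
\end{equation}
The first estimate requires no regularity of $G$.

\begin{lemma}\label{funk}
If $|G|\le e^{-a|v|^2}$, then
\[
|\Delta_\zeta\Qg(G,G)(v)|\lesssim\jp v^{3/2}|\zeta|^{1/2}.
\]
Consequently, for every $b<a$ there is $\sigma_0>0$ such that $\|\Qg(G,G)\|_{\sigma_0,b}\lesssim1$.
\end{lemma}
\begin{proof}
In the notation of \eqref{carleman}, $|D_v|+|\Sigma_v|\lesssim\jp v$. Given $\varphi\in C^\infty(\Sp)$, let $\tilde\varphi(y)=\varphi(\hat y)/|y|$. This function belongs to $W^{1,1}_{\rm loc}(\R^3)$, and
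\begin{align*}
\int_{\Sp}D_v\varphi\,d\omega&=\int D(v+y)\tilde\varphi(y)\,dy\\
&=-\int_0^1\!\!\int G(v+y+\tau\zeta)\,\zeta\cdot\nabla\tilde\varphi(y)\,dy\,d\tau .
\end{align*}
We have $|\nabla\tilde\varphi(y)|\le|y|^{-2}(|\varphi|+|\nabla\varphi|)(\hat y)$, and the integrals of $|G|$ over lines are uniformly bounded. Polar coordinates therefore give $\|D_v\|_{H^{-1}}\lesssim|\zeta|$. Interpolation with the $L^2$ bound yields $\|D_v\|_{H^{-1/2}}\lesssim(\jp v|\zeta|)^{1/2}$. On the other hand, $\|\mathcal F\Sigma_v\|_{H^{1/2}}\lesssim\jp v$. The estimate follows from \eqref{carleman} and \eqref{polar}.

For the last assertion, take a weighted geometric mean with the first bound of Lemma \ref{kernel}.
\end{proof}

The second estimate adds the pointwise regularity of $G$ to its averaged regularity.

\begin{lemma}\label{second}
Let $0<\beta\le\frac12$ and $0<b<b'<a$. Suppose that $|G|\le e^{-a|v|^2}$, and that $|\Delta_\zeta G|\le e^{-a|v|^2}|\zeta|^\beta$ for all $|\zeta|\le1$. Then
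\[
|\Delta_\zeta^2\Qg(G,G)(v)|\lesssim e^{-b|v|^2}\,|\zeta|^\beta\,[\Delta_\zeta G]_{b'} .
\]
\end{lemma}
\begin{proof}
Fix $a'\in(b',a)$ and put $\bar v=v+\zeta$. By \eqref{carleman} and \eqref{polar},
\[
\Delta_\zeta^2\Qg(G,G)(v)=\int\big(\cK_\Sigma(\bar v,u)-\cK_\Sigma(v,u)\big)D(u)\,du .
\]
For all $y,\bar y\in\R^3$,
\[
|\Sigma(y)-\Sigma(\bar y)|\lesssim|y-\bar y|^\beta\big(e^{-a'|y|^2}+e^{-a'|\bar y|^2}\big).
\]
Let $\omega=\widehat{u-v}$ and $\bar\omega=\widehat{u-\bar v}$. Suppose first that $|u-v|\ge2|\zeta|$. Choose a rotation $O$ with $O\omega=\bar\omega$ and $\|O-\mathrm{Id}\|=|\omega-\bar\omega|\le2|\zeta|/|u-v|$. Then
\begin{multline*}
\int_{y\perp\omega}|\Sigma(\bar v+Oy)-\Sigma(v+y)|\,dy\\
\lesssim\jp v\Big(|\zeta|+\frac{|\zeta|}{|u-v|}\Big)^\beta\big(e^{-a'(v\cdot\omega)^2}+e^{-a'(\bar v\cdot\bar\omega)^2}\big).
\end{multline*}
The difference of the factors $|u-v|^{-1}$ and $|u-\bar v|^{-1}$ is $\lesssim|\zeta|^\beta|u-v|^{-1-\beta}$.

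If $|u-v|<2|\zeta|$, estimate the two kernels separately. Here $|u-\tilde v|^{-1}\lesssim|\zeta|^\beta|u-\tilde v|^{-1-\beta}$ for $\tilde v=v,\bar v$. In both cases, \eqref{gauss} and $1+\beta\le\frac32$ give
\[
|\cK_\Sigma(\bar v,u)-\cK_\Sigma(v,u)|\lesssim\jp v|\zeta|^\beta\sum_{\tilde v=v,\bar v}\kk(\tilde v-u)\,e^{b'|u|^2-b'|\tilde v|^2}.
\]
Multiply by $|D(u)|$ and integrate.
\end{proof}

\section{\texorpdfstring{$\fH$}{H} estimates}
In this section we assume the hypotheses of Theorem \ref{main} and, in addition,
\begin{equation}\label{extra}
\sup_{t\le T}\|N(t)\|_{\sigma,a}\le M .
\end{equation}
This extra assumption is removed in Section 6.

Since $\nu\ge0$, formula \eqref{mild} gives, for the endpoints of any path,
\begin{multline}\label{duhamel}
|F(t,z)-F(t,\bar z)|\le|\delta_tF_0|+\int_0^t|\delta_sN(t-s)|\,ds\\
+C\jp{w_*}e^{-aw_*^2}\int_0^t|\delta_s\nu(t-s)|\,ds .
\end{multline}
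Differentiation under the integral shows that $\|\nu[t,x,\cdot]\|_{C^2(\mathbb B(u))}\lesssim\jp u$. By \eqref{data},
\[
|F_0[x,u]-F_0[\bar x,u]|\lesssim\jp ue^{-a|u|^2}|x-\bar x|^\gamma .
\]
So Lemma \ref{compare} gives
\begin{equation}\label{F0}
|\delta_tF_0|\lesssim_*e^{-aw_*^2}\,\cE_t^\gamma .
\end{equation}

\subsection{The averaged estimate in position}
\begin{proposition}\label{Hx}
For $0<b<a$, $t\le T$ and $x,\bar x\in\overline\Om$,
\[
\big[F[t,x,\cdot]-F[t,\bar x,\cdot]\big]_b\lesssim\dd(x,\bar x)^\gamma .
\]
\end{proposition}
\begin{proof}
Fix $b_0\in(b,a)$. Put $\varpi=(b_0-b)/T$ and $b(t)=b_0-\varpi t$. For $\eta>0$ and $\Lambda\ge\max\{\varpi,\varpi^{-1}\}$, define
\[
\fH=\sup_{t\le T}\ \sup_{x,\bar x\in\overline\Om}\ e^{-\Lambda t}\,\frac{\big[F[t,x,\cdot]-F[t,\bar x,\cdot]\big]_{b(t)}}{\dd(x,\bar x)^\gamma+\eta}.
\]
This is finite because $\eta>0$. The constants below are independent of $\eta$ and $\Lambda$.

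Consider the spatial path with $w_1\ne0$, on which $w_*=|w|$. By Lemma \ref{kernel}, we may apply Lemma \ref{compare} to $N(t-s)$ with
\[
K\lesssim\fH\,e^{\Lambda(t-s)-b(t-s)|w|^2},\qquad L\lesssim e^{-a|w|^2}.
\]
We may apply it to $\nu(t-s)$ with $K\lesssim\fH e^{\Lambda(t-s)}\jp w$ and $L\lesssim\jp w$.

Insert these bounds and \eqref{F0} into \eqref{duhamel}. The terms with the factor $e^{-a|w|^2}$ absorb all powers of $\jp w$, since $b_0<a$. With $\Theta=\Lambda+\varpi|w|^2$, estimate \eqref{EI} gives
\begin{multline*}
e^{-\Lambda t+b(t)|w|^2}\big|F[t,x,w]-F[t,\bar x,w]\big|\\
\lesssim\jp w^{-1}\cI^\gamma+\fH\int_0^\infty e^{-\Theta s}(\cD_s^\gamma+\eta)\,ds .
\end{multline*}
We have $\Theta\ge\sqrt{\Lambda\varpi}\,\jp w\ge c$. Hence, by \eqref{EI},
\[
\int_0^\infty e^{-\Theta s}\cD_s\,ds=\Theta\int_0^\infty e^{-\Theta S}\int_0^S\cD_s\,ds\,dS\lesssim\frac{\cI}\Theta .
\]
Jensen's inequality now yields
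\[
e^{-\Lambda t+b(t)|w|^2}\big|F[t,x,w]-F[t,\bar x,w]\big|\lesssim(1+\Lambda^{-1/2}\fH)\,\frac{\cI^\gamma+\eta}{\jp w}.
\]
Integrate against a translate of $\kk$, and use \eqref{angular}, H\"older's inequality in $\alpha$, and \eqref{Iavg}. We obtain $\fH\le C+C\Lambda^{-1/2}\fH$. Fix $\Lambda$ large and let $\eta\to0$.
\end{proof}

By Proposition \ref{Hx} and Lemma \ref{kernel}, $N$ and $\nu$ are continuous on $\overline\Om\times\R^3$, uniformly in $t$. They also satisfy the hypotheses of Lemma \ref{compare} with $\eta=0$. Hence \eqref{duhamel} and \eqref{F0} give, for every path and every $b<a$,
\begin{equation}\label{master}
|F(t,z)-F(t,\bar z)|\lesssim e^{-bw_*^2}\,\cL^\gamma .
\end{equation}

\subsection{Pointwise estimates and the averaged estimate in velocity}
\begin{proposition}\label{Hv}
Under \eqref{extra}, the estimates \eqref{estx} and \eqref{estv} hold for every $b<a$. Moreover, for $x\in\Om$ and $|\zeta|\le1$,
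\[
[\Delta_\zeta F(t,x,\cdot)]_b\lesssim|\zeta|^{\beta'},\qquad
\beta'=\begin{cases}3\sigma/4,&\sigma\le1,\\ 1,&\sigma>1.\end{cases}
\]
\end{proposition}
\begin{proof}
By \eqref{mild}, $F$ is continuous at points with $x\in\Om$ and $v_\perp=0$. At such points $h$ equals its limit along velocities with $v_\perp\perp x_\perp$. We may therefore assume that the horizontal velocities are nonzero. Estimate \eqref{estv} then follows from \eqref{master} and Lemma \ref{velocity}.

For \eqref{estx} we may assume that $\delta=|x-\bar x|$ is small. Let $w$ represent $v$ at $x$. Apply \eqref{master} and \eqref{Lx} to the spatial path, noting that $H\ge h(x,v)$. This bounds $F[t,x,w]-F[t,\bar x,w]$ by the right side of \eqref{estx}. The velocity represented by $w$ at $\bar x$ has modulus $|v|$ and differs from $v$ by $O(|v|\delta)$. This last change is controlled by \eqref{estv}, or by the bound on $F$ if it exceeds $1$.

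For the averaged estimate, work in the frame at $x$. The slab $|u_1|\le2|\zeta|$ contributes $O(|\zeta|)$, since the plane integrals of $\kk$ are bounded.

Outside the slab, consider the segment from $u$ to $u+\zeta$. On it, $|w_1|\ge|\zeta|$, and both $|w_1|$ and $c$ vary by bounded factors. So does $h$, because $h^2\sim R-\rho+w_1^2/c^2$. Thus \eqref{Lv} applies. We have $cg\le\mathbf 1_{|p|<r}|q|/B$, and
\[
h^{m-2}\le\begin{cases}|\cos\alpha|^{m-2},&m>1,\\ |\cos\alpha|^{-3/4}(c/|\zeta|)^{1/4},&m=1.\end{cases}
\]
By \eqref{angavg}, there is a function $\chi(\alpha)\ge1$, with integral bounded uniformly in $x$, such that
\[
\cL\lesssim_*|\zeta|^{\beta'/\gamma}\int_0^1\mathcal M(u+\tau\zeta)\,d\tau,\qquad \mathcal M=(1+c^{-1/2})\chi(\alpha).
\]
Use \eqref{master} with an exponent between $b$ and $a$. Since $\mathcal M\ge1$ and $\gamma\le1$,
\[
e^{b|u|^2}|\Delta_\zeta F[t,x,u]|\lesssim|\zeta|^{\beta'}\int_0^1\frac{\mathcal M(u+\tau\zeta)}{\jp{u+\tau\zeta}}\,d\tau .
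\]
Translate $u$ by $\tau\zeta$ and apply \eqref{angular}.
\end{proof}

\section{H\"older regularity}
\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses remain true when $\sigma$ and $a$ are decreased, after changing $M$. Call a pair $(\sigma',a')$ \emph{admissible} if $\sup_{t\le T}\|N(t)\|_{\sigma',a'}\lesssim1$. By Proposition \ref{Hv}, it suffices to find an admissible pair $(\sigma,a')$ with $b<a'\le a$.

Fix $a_1\in(b,a)$. Lemma \ref{funk} gives an admissible pair $(\sigma_0,a_1)$ with $0<\sigma_0\le\sigma$.

Suppose that $(\sigma',a')$ is admissible, with $\sigma'\le\sigma$ and $a'\le a$. Apply Proposition \ref{Hv} with these parameters, and then Lemma \ref{second} with $\beta=\frac12\min\{\sigma',1\}$. For every $a''<a'$ we get
\[
|\Delta_\zeta^2N(t,x,v)|\lesssim e^{-a''|v|^2}|\zeta|^{s},\qquad
s=\begin{cases}5\sigma'/4,&\sigma'\le1,\\ 3/2,&\sigma'>1.\end{cases}
\]
This holds for $x\in\Om$, and by continuity for $x\in\overline\Om$. Now use the characterization by second differences. For every $a''<a'$, the pair $(\min\{\sigma,\frac65\sigma'\},a'')$ is admissible in the first case. The pair $(\sigma,a'')$ is admissible in the second.

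We reach $\sigma$ after a number of steps depending only on $\sigma_0$ and $\sigma$. Choose the successive losses in the Gaussian exponent so that their sum is less than $a_1-b$. This completes the proof.
\end{proof}

\section{Optimality}
The examples use the following form of the standard construction for small data.

\begin{lemma}\label{small}
Let $0\le\mu<R-r$ and $T>0$. Let $F_0$ be continuous and specular on $\overline\Om_\mu\times\R^3$, with $0\le F_0\lesssim e^{-2|v|^2}$. There is $\varepsilon_0>0$ such that, for complex $|\varepsilon|<\varepsilon_0$, equation \eqref{mild} with datum $\varepsilon F_0$ has a continuous solution $F^\varepsilon$ on $[0,T]$. It is holomorphic in $\varepsilon$ at each point, is nonnegative for $\varepsilon>0$, and satisfies
\[
|F^\varepsilon(t,z)-\varepsilon F_0(Z_t)|\lesssim|\varepsilon|^2e^{-|v|^2}.
\]
\end{lemma}
\begin{proof}
Use the norm $\|F\|=\sup e^{(2-t/T)|v|^2}|F|$. On its unit ball,
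\[
|E_s|\le e^{C\jp vs},\qquad |E_s[F]-E_s[G]|\lesssim\jp vs\,e^{C\jp vs}\|F-G\|.
\]
The function $\varphi(s)=(1+\jp vs)e^{C\jp vs-s|v|^2/T}$ satisfies
\[
\sup_{s\le T}\varphi+\jp v\int_0^T\varphi\,ds\lesssim_T1 .
\]
By the first bound of Lemma \ref{kernel}, the right side of \eqref{mild} is therefore a contraction on a ball of radius $C|\varepsilon|$ for small $\varepsilon$. It differs from $\varepsilon F_0(Z_t)$ by $O(|\varepsilon|^2)$ in norm.

The iterates starting from $0$ are holomorphic in $\varepsilon$ and nonnegative for $\varepsilon>0$. They are continuous because, away from points tangent to the outer wall, the flow is continuous up to reflection. These properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $F_0$ satisfy Lemma \ref{small} and \eqref{data} with $a=1$. For small $\varepsilon>0$, the function $G=F^\varepsilon/\varepsilon$ solves \eqref{mild} with collision terms $\varepsilon\Qg(G,G)$ and $\varepsilon\nu(G)$. The proofs in Sections 5 and 6 apply to $G$ with constants independent of $\varepsilon$. The last two terms in \eqref{duhamel} now carry a factor $\varepsilon$. For paths with bounded velocities we have $E_T\ge\frac12$, and so
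\[
|G(T,z)-G(T,\bar z)|\ge\tfrac12|\delta_TF_0|-C\varepsilon\cL^\gamma .
\]
It suffices to find data and paths for which $|\delta_TF_0|$ has the claimed size and $\cL^\gamma$ is no larger, up to a constant. We then fix $\varepsilon$ small.

(1) Choose $z$ with $p=r$, $q=A/2$ and $cT=A$. Its backward trajectory grazes the inner wall and ends with $q_T=-A/2$, at a radius $\rho_*\in(r,R)$. Decrease either $\rho$ or $\alpha$ by a small $\delta$. Then $r-p\sim\delta$, and there is one inner reflection, with $B\sim\delta^{1/2}$. By \eqref{flow}, $q_T$ changes by $-2B+O(\delta)$. Hence $\rho_T-\rho_*\sim\delta^{1/2}$. Lemmas \ref{space} and \ref{velocity} give $\cL\lesssim\delta^{1/2}$.

Take $F_0=\chi(\rho)e^{-2|v|^2}$. If $\sigma<1$, let $\chi=1+|\rho-\rho_*|^\sigma$. If $\sigma\ge1$, let $\chi$ be smooth, positive and constant near $r$ and near $R$, with $\chi'(\rho_*)\ne0$. In both cases $|\delta_TF_0|\sim\delta^{\gamma/2}$.

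(2) Take $F_0=(1+|w_1|^\sigma)e^{-3|v|^2}$ and $v=(0,1,0)$. For large $k$, let
\[
x_k=\big(\sqrt{R^2-T^2/k^2},\,0,\,0\big).
\]
At $(x_k,v)$ we have $q=B=0$ and $A=T/k$. By \eqref{tent}, $|q_T|=0$ for even $k$, and $|q_T|=T/k$ for odd $k$. On the radial path from $x_k$ to $x_{k+1}$, it follows that $|\delta_TF_0|\sim k^{-\sigma}$. Since $|x_{k+1}-x_k|\sim k^{-3}$ and $H\sim k^{-1}$, estimate \eqref{Lx} gives $\cL^\gamma\lesssim k^{-\sigma}$.
\end{proof}

\section{Loss of H\"older regularity for eccentric cylinders}
We construct a periodic orbit that grazes the inner wall and halves the H\"older exponent on each return. The square-root form of a return map at a grazing orbit is familiar from Nordmark's work on impact oscillators \cite{No}. Other periodic orbits of eccentric annular billiards are studied in \cite{DF}.

\begin{proof}[Proof of Theorem \ref{ecc}]
All trajectories in this proof are horizontal. We write $\mathbf e=(0,-\mu)$ and $y\wedge\bar y=y_1\bar y_2-y_2\bar y_1$.

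\smallskip
\emph{Step 1: the set $\mathcal O$.} Let $\mathcal O$ consist of those $\mu\in(0,R-r)$ for which some reduced fraction $j/n\in(0,\frac12)$ satisfies
\begin{equation}\label{O}
\mu\cos(\pi/n)<R\cos(\pi j/n)-r<\mu .
\end{equation}
This set is open. Put $\omega=\pi^{-1}\arccos((r+\mu)/R)\in(0,\frac12)$. Since $1-\cos(\pi/n)\ge2/n^2$, condition \eqref{O} holds whenever $j/n<\frac12$ and
\[
0<\frac jn-\omega<\frac{2\mu}{\pi Rn^2}.
\]
We use the Borel--Bernstein theorem \cite[Theorem 30]{Kh}. For any positive sequence $\varphi_k$, it states that the partial quotients of almost every $\omega$ satisfy $a_k\ge\varphi_k$ infinitely often if $\sum1/\varphi_k=\infty$, and only finitely often otherwise. Applying both parts shows that the partial quotients of even index are almost surely unbounded. A convergent $j/n$ of odd index $k$ satisfies $0<j/n-\omega<1/(a_{k+1}n^2)$. Thus $\mathcal O$ has full measure.

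\smallskip
\emph{Step 2: a grazing periodic orbit.} Describe an oriented line by its direction $e^{i\phi}$ and by $p=y\wedge e^{i\phi}$, where $y$ is any point on it. Put
\[
u=r-(y-\mathbf e)\wedge e^{i\phi}=r-p+\mu\cos\phi .
\]
The line misses the inner disk if $u<0$, is tangent to it if $u=0$, and cuts it if $u>0$ is small. In forward time, an outer reflection preserves $p$ and increases $\phi$ by $2\arccos(p/R)$. An inner reflection preserves $u$ and decreases $\phi$ by $2\arccos(1-u/r)$.

Fix $\mu\in\mathcal O$. By \eqref{O},
\[
p_*:=R\cos(\pi j/n)=r+\mu\cos\phi_*\quad\text{for some }\phi_*\in(0,\pi/n).
\]
The line $(\phi_*,p_*)$ generates a closed billiard polygon in the outer disk. Its $n$ sides have directions $\phi_*+2\pi l/n$, $0\le l<n$. The first side has $u=0$. All other sides have $\cos\phi<\cos\phi_*$, and hence $u<0$. The polygon is therefore a periodic orbit in $\Om_\mu$ that grazes once per period. Let $P$ be its length.

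\smallskip
\emph{Step 3: the return map.} Near the first side, $n$ outer reflections act in the coordinates $(\phi,u)$ by the smooth map
\[
\tilde\phi=\phi+2n\arccos(p/R)-2\pi j,\qquad \tilde u=u+\mu(\cos\tilde\phi-\cos\phi),
\]
where $p=r-u+\mu\cos\phi$. This map fixes $(\phi_*,0)$. At that point,
\[
\partial_\phi\tilde\phi=1+\frac{2n\mu\sin\phi_*}{\sqrt{R^2-p_*^2}}>0,\qquad
\partial_\phi\tilde u=-\frac{2n\mu^2\sin^2\phi_*}{\sqrt{R^2-p_*^2}}<0 .
\]
For small $u>0$, the inner reflection first changes $\phi$ by $-\sqrt{8u/r}+O(u)$. One full return thus has the form
\begin{equation}\label{return}
(\phi-\phi_*,u)\longmapsto\sqrt u\,(-c_1,c_2)+O(|\phi-\phi_*|+u),\qquad c_1,c_2>0 .
\end{equation}

Choose $x_0\in\Om_\mu$ on the first side, at distance $l_0>0$ before the point of tangency. Put $x_\delta=x_0+\delta ie^{i\phi_*}$. The line through $x_\delta$ with direction $e^{i\phi_*}$ has $u=\delta$. For fixed $k\ge1$, induction in \eqref{return} shows that after $k$ returns, as $\delta\downarrow0$,
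\[
u_k\sim_k\delta^{2^{-k}},\qquad \frac{\phi_k-\phi_*}{u_k}\longrightarrow-\frac{c_1}{c_2}.
\]
Let $y_\delta$ be the position on this trajectory after length $kP$. Its vertices converge to those of the polygon, apart from $k$ vertices that converge to the point of tangency. So $y_\delta\to x_0$, and for small $\delta$ the point $y_\delta$ lies on the line $(\phi_k,u_k)$.

The affine function $\Pi(y)=r-(y-\mathbf e)\wedge e^{i\phi_*}$ vanishes at $x_0$. Since $(x_0-\mathbf e)\cdot e^{i\phi_*}=-l_0$,
\begin{align*}
\Pi(y_\delta)&=u_k+(y_\delta-\mathbf e)\wedge(e^{i\phi_k}-e^{i\phi_*})\\
&=u_k+(\phi_k-\phi_*)(-l_0+o(1))\gtrsim_k\delta^{2^{-k}}.
\end{align*}

Choose a smooth $\chi>0$ equal to $1+\Pi$ near $x_0$ and to $1$ near the walls. Set $F_0=\chi e^{-2|v|^2}$ and $v_k=-(kP/T)e^{i\phi_*}$. The backward trajectories with velocity $v_k$ are the ones just described. Therefore, for small $\delta$,
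\begin{equation}\label{free}
|F_0(Z_T(x_\delta,v_k))-F_0(Z_T(x_0,v_k))|\gtrsim_k\delta^{2^{-k}}.
\end{equation}

\smallskip
\emph{Step 4: the nonlinear solution.} It remains to exclude cancellation by the collision terms. By Lemma \ref{small}, the functions
\[
G_{k,\delta}(\varepsilon)=\varepsilon^{-1}\big(F^\varepsilon(T,x_\delta,v_k)-F^\varepsilon(T,x_0,v_k)\big)
\]
are holomorphic for $|\varepsilon|<\varepsilon_0$. They are bounded by a constant $C_0$ independent of $k$ and $\delta$. The value $|G_{k,\delta}(0)|$ is the left side of \eqref{free}.

If $G$ is holomorphic in the unit disk, with $|G|\le1$ and $G(0)\ne0$, then
\begin{equation}\label{log}
\int_0^{1/2}\log\frac1{|G(y)|}\,dy\le C\log\frac1{|G(0)|}
\end{equation}
with an absolute constant $C$. To see this, factor $G$ into a Blaschke product and a zero-free function bounded by $1$. Harnack's inequality gives \eqref{log} for the zero-free function. It also gives \eqref{log} for each Blaschke factor whose zero has modulus at least $\frac34$. For every other factor, the left side is uniformly bounded, while $\log(1/|G(0)|)\ge\log\frac43$. Summing over the factors proves \eqref{log}.

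For real $0<\varepsilon<\varepsilon_0/2$, define
\[
\beta_k(\varepsilon)=\liminf_{l\to\infty}\frac{\log\big(C_0/|G_{k,1/l}(\varepsilon)|\big)}{\log l}\ge0 .
\]
Fatou's lemma, \eqref{log} and \eqref{free} give
\[
\int_0^{\varepsilon_0/2}\beta_k\,d\varepsilon\le C\varepsilon_0\,2^{-k}.
\]
Hence $\sum_k\beta_k(\varepsilon)<\infty$ for almost every $\varepsilon$. Fix such an $\varepsilon$. Given $\beta>0$, choose $k$ with $\beta_k(\varepsilon)<\beta/2$. Along a sequence $\delta\to0$,
\[
|F^\varepsilon(T,x_\delta,v_k)-F^\varepsilon(T,x_0,v_k)|\ge C_0\,\varepsilon\,\delta^{\beta/2}.
\]
Since $|x_\delta-x_0|=\delta$, the theorem follows.
\end{proof}

\end{document}
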